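\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fhg}{\hat{\fg}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ree}{\operatorname{Re}}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\begin{document}
\setcounter{section}{-1}

\title[Affine denominator identity]{A short proof of the denominator identity
for affine Lie superalgebras with non-zero dual Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kac--Wakimoto--Gorelik denominator identity for
affine Lie superalgebras with non-zero dual Coxeter number. It rests on
Liouville's theorem and the heat equation, treats all root systems at once,
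and does not use the finite-dimensional identity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Consider a complex basic simple Lie superalgebra $\fg$ whose Killing form
$(-,-)$ is non-zero, and its non-twisted affinization $\fhg$. Choose a Cartan
subalgebra $\fh\subset\fg_0$ and any set of simple roots $\Pi$ in the root
system $\Delta=\Delta_0\coprod\Delta_1$. Write $\Delta_{+,0}$ and
$\Delta_{+,1}$ for the even and the odd positive roots, $\theta$ for the highest
root, and $\delta$ for the minimal imaginary root of $\fhg$. The simple roots of
$\fhg$ form the set $\hat\Pi=\Pi\cup\{\delta-\theta\}$; let $\hrho$ satisfy
$2(\hrho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\hat\Pi$. With $q:=e^{-\delta}$,
the Weyl denominators of $\fg$ and $\fhg$ are
$$R=\frac{\prod_{\alpha\in\Delta_{+,0}}(1-e^{-\alpha})}
{\prod_{\beta\in\Delta_{+,1}}(1+e^{-\beta})},\qquad
\hat R=R\prod_{n\geq1}
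\frac{(1-q^n)^{\dim\fh}\prod_{\alpha\in\Delta_0}(1-q^ne^{\alpha})}
{\prod_{\beta\in\Delta_1}(1+q^ne^{\beta})}.$$
The even roots with $(\alpha,\alpha)>0$ form an irreducible root system
$\Delta^{\#}$. We write its affine Weyl group as
$\hat W^{\#}=W^{\#}\ltimes T$, where $T$ consists of the translations.

\begin{thm}
One has
\begin{equation}\label{denom}
\hat Re^{\hrho}=\sum_{t\in T}t(Re^{\hrho}).
\end{equation}
\end{thm}

Here $t$ acts on each factor, and the fractions are then expanded in the
variables $e^{-\alpha}$, $\alpha\in\hat\Pi$. That the sum is well defined is
part of the assertion.

The identity was stated by V.~Kac and M.~Wakimoto~\cite{KW}, in the form recalled
in~\ref{orig}, and they proved it for defect one. M.~Gorelik~\cite{G2} proved
it in general. Her proof starts from the denominator identity for
$\fg$~\cite{G1}, passes by odd reflections to a special set $\Pi$ chosen for
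each type, and studies stabilizers and regular orbits of $\hat W^{\#}$, with a
separate argument for $B(n,n)$. M.~Gorelik and S.~Reif~\cite{GR} outlined a
variant, which shows that the ratio of the two sides is constant and relies
on~\cite{G2} for the support and the leading coefficient of the sum.
The method was developed into a character formula in~\cite{GK}.

We also study the ratio $F$ of the two sides, but as a meromorphic function.
It is elliptic and has no poles along the span of $\Delta^{\#}$, so it is
constant in these directions. Both sides solve the same heat equation, and the
residues of this equation along the odd roots force $F$ to be constant in all
directions. Letting $q\to0$ gives $F=1$. The argument needs no denominator
identity as an input, no odd reflections, no special choice of $\Pi$ and no
division into cases. What it takes from the structure theory of $\fg$ is
listed in~\ref{notat}.

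The idea of taking the ratio comes from~\cite{GR}, where the exponent $d(\mu)$
of~\ref{limit} is estimated type by type for zero dual Coxeter number. The use of
the Casimir operator goes back to Kac~\cite{K74} and is common
to~\cite{KW},\cite{G2},\cite{GR}. For Lie algebras, where~(\ref{denom}) is
Macdonald's identity~\cite{M}, theta functions were used by
E.~Looijenga~\cite{L} and the heat equation by H.~Fegan~\cite{F}. The vanishing
of a derivative along the hyperplane of an odd root, which we obtain
in~\ref{const}, is a condition familiar from~\cite{SV}; poles at odd roots are
also used in~\cite{GK}. The residue argument of~\ref{const} and the uniform
estimate of Section~\ref{app} appear to be new in this setting.

\section{The denominators as theta functions}

\subsection{Notation}\label{notat}
We identify $\fh$ with $\fh^*$ by the Killing form and denote by $\rho$ the
half-sum of $\Delta_{+,0}$ minus the half-sum of $\Delta_{+,1}$. The following
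facts are standard, see~\cite{K77} and~\cite{KW}, Sect.~1.

(a) $\Delta^{\#}$ is the root system of a simple ideal of the reductive Lie
algebra $\fg_0$. Thus the form is positive definite on $\RR\Delta^{\#}$, and the
other even roots are orthogonal to $V:=\CC\Delta^{\#}$.

(b) An odd root $\beta$ is isotropic if $2\beta$ is not a root.

(c) The number $\hv:=(\rho,\theta)+(\theta,\theta)/2$ equals $1/2$. So the
definition of the Killing form reads
\begin{equation}\label{killing}
\sum_{\alpha\in\Delta_{+,0}}(\alpha,x)(\alpha,y)-
\sum_{\beta\in\Delta_{+,1}}(\beta,x)(\beta,y)=\hv(x,y)\qquad(x,y\in\fh).
\end{equation}

Let $L$ be the lattice spanned by the coroots
$\alpha^{\vee}=2\alpha/(\alpha,\alpha)$, $\alpha\in\Delta^{\#}$. Then
$(\Delta,L)\subset\ZZ$ and $T=\{t_\mu\}_{\mu\in L}$, where
(\cite{Kbook}, Chapter~6)
$$t_\mu(\lambda)=\lambda+(\lambda,\delta)\mu-
\bigl((\lambda,\mu)+\tfrac12(\mu,\mu)(\lambda,\delta)\bigr)\delta.$$
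Adding a multiple of $\delta$ to $\hrho$ does not affect~(\ref{denom}), so we
take $\hrho=\rho+\hv\Lambda_0$, where $(\Lambda_0,\delta)=1$ and $\Lambda_0$ is
orthogonal to $\fh$ and to itself.

\subsection{Theta functions}\label{theta}
Set $X:=\{(z,s)\in\fh\times\CC\mid\Ree s>0\}$. For $\nu\in\fh$ we view
$e^{\nu+a\delta}$ as the function $e^{(\nu,z)+as}$ on $X$, and we drop the common
factor $e^{\hv\Lambda_0}$. Thus $q=e^{-s}$, and $t_\mu$ acts by
$$(t_\mu f)(z,s)=e^{\hv((\mu,z)-s(\mu,\mu)/2)}f(z-s\mu,s).$$
The Jacobi products
$$\vartheta_{\pm}(u):=(e^{u/2}\pm e^{-u/2})
\prod_{n\geq1}(1\pm q^ne^u)(1\pm q^ne^{-u})$$
have only simple zeros, those of $\vartheta_-$ being the points of
$2\pi i\ZZ+s\ZZ$. Shifting the index $n$ gives
\begin{equation}\label{quasi}
\vartheta_\pm(u-ks)=(\pm1)^ke^{-ku+k^2s/2}\,\vartheta_\pm(u)\qquad(k\in\ZZ).
\end{equation}
Introduce the holomorphic functions
$$\Theta_0:=\prod_{n\geq1}(1-q^n)^{\dim\fh}
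\prod_{\alpha\in\Delta_{+,0}}\vartheta_-((\alpha,z)),\qquad
\Theta_1:=\prod_{\beta\in\Delta_{+,1}}\vartheta_+((\beta,z)).$$
Then $Re^{\hrho}$ and $\hat Re^{\hrho}$ become the meromorphic functions
$$D:=\frac{\prod_{\alpha\in\Delta_{+,0}}2\sinh\frac{(\alpha,z)}2}
{\prod_{\beta\in\Delta_{+,1}}2\cosh\frac{(\beta,z)}2},\qquad
\hat D:=\frac{\Theta_0}{\Theta_1}.$$
On the domain $\Omega\subset X$ given by $|e^{-\alpha}|<1$, $\alpha\in\hat\Pi$,
the function $\Theta_1$ has no zeros, and the formal expansions of
$\hat Re^{\hrho}$ and $t_\mu(Re^{\hrho})$ converge absolutely to $\hat D$ and
$t_\mu D$. We set
$$Y:=\sum_{\mu\in L}t_\mu D.$$

\subsubsection{}\label{conv}
\begin{lem}
(i) $t_\mu\hat D=\hat D$ for all $\mu\in L$.

(ii) The functions $\Theta_1\cdot t_\mu D$ are holomorphic on $X$, and their sum
converges absolutely and locally uniformly. In particular, $\Theta_1Y$ is
holomorphic.
\end{lem}
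\begin{proof}
By~(\ref{quasi}) and~(\ref{killing}), the shift $z\mapsto z-s\mu$ multiplies
$\hat D$ by $\pm e^{-\hv((\mu,z)-s(\mu,\mu)/2)}$. The sign is $+$, because the
sum of the positive even roots takes even values on $L$. This gives (i).

For $k\in\ZZ$ the quotient $\vartheta_+(u)/\cosh\frac{u-ks}2$ is holomorphic. On
a compact set it is bounded uniformly in $k$, since its denominator tends to
infinity with $|k|$. The factors $\sinh$ in $t_\mu D$ grow at most exponentially
in $\mu$. So on a compact subset of $X$ one has
$|\Theta_1\cdot t_\mu D|\leq Ce^{C|\mu|-c|\mu|^2}$ for some $C,c>0$, and (ii)
follows.
\end{proof}

\subsection{The heat equation}
Let $\nabla$ and $\nabla^2$ be the gradient and the Laplacian in $z$ with
respect to $(-,-)$, and set
$$H:=\nabla^2+2\hv\partial_s-(\rho,\rho).$$

\subsubsection{}\label{heat}
\begin{lem}
One has $H\hat D=0$ and $HY=0$.
\end{lem}
\begin{proof}
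The Verma $\fhg$-module of highest weight $\lambda-\hrho$ has character
$e^{\lambda-\hrho}/\hat R$, and the Casimir operator acts on it by the scalar
$(\lambda,\lambda)-(\hrho,\hrho)$. Verma characters are unitriangular
combinations of irreducible characters with the same eigenvalue. Inverting
these relations for the trivial module, we see that $\hat Re^{\hrho}$ involves
only exponentials $e^\lambda$ with $(\lambda,\lambda)=(\hrho,\hrho)$
(cf.~\cite{Kbook}, Proposition~9.8).

For $\lambda=\hv\Lambda_0+\nu+a\delta$ the operator $H$ multiplies $e^\lambda$
by $(\nu,\nu)+2\hv a-(\rho,\rho)=(\lambda,\lambda)-(\hrho,\hrho)$. Hence $H$
kills every term of $\hat Re^{\hrho}$. The terms with $a=0$ add up to
$Re^{\hrho}$. Therefore $H\hat D=HD=0$ on $\Omega$, and so on $X$. By the chain
rule $H$ commutes with each $t_\mu$, whence $HY=0$.
\end{proof}

\section{Proof of the denominator identity}
Set $G:=R/\hat R=D/\hat D$. By Lemma~\ref{conv} (i),
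\begin{equation}\label{F}
F:=\frac{Y}{\hat D}=\frac{\Theta_1Y}{\Theta_0}=\sum_{\mu\in L}G(z-s\mu,s).
\end{equation}
We are going to show that $F=1$.

\subsection{}\label{liouville}
\begin{lem}
One has $F(z+v,s)=F(z,s)$ for all $v\in V$.
\end{lem}
\begin{proof}
Fix $s$ and put $\Gamma:=2\pi i\ZZ+s\ZZ$. By Lemma~\ref{conv} (ii), the poles of
$F$ are at most simple and lie along the hyperplanes $(\alpha,z)=c$ with
$\alpha\in\Delta_{+,0}$, $c\in\Gamma$.

The function $G$ is invariant under $W^{\#}$ and under translations by $2\pi iL$.
By~(\ref{F}), $F$ is invariant under $W^{\#}$ and under translations by
$2\pi iL+sL$. In particular, for $\alpha\in\Delta^{\#}$ and $c\in\Gamma$ it is
invariant under the reflection
$$z\mapsto z-((\alpha,z)-c)\alpha^{\vee}.$$
This reflection fixes the hyperplane $(\alpha,z)=c$ pointwise and changes the
sign of $(\alpha,z)-c$, so $F$ cannot have a simple pole there.

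By~\ref{notat} (a), the remaining hyperplanes are parallel to $V$. For $z$
outside them, $v\mapsto F(z+v,s)$ is therefore an entire function on $V$. It is
periodic with respect to the cocompact lattice $2\pi iL+sL$, so it is constant
by Liouville's theorem.
\end{proof}

\subsection{}\label{const}
\begin{lem}
The function $F$ is constant.
\end{lem}
\begin{proof}
By Lemma~\ref{heat} one has $H(F\hat D)=H\hat D=0$, that is
\begin{equation}\label{heatF}
\nabla^2F+2\hv\partial_sF+2\Bigl(\nabla F,\frac{\nabla\hat D}{\hat D}\Bigr)=0.
\end{equation}

We claim that $(\nabla F,\gamma)=0$ for every root $\gamma$ which is not
orthogonal to $V$. For $\gamma\in V$ this is Lemma~\ref{liouville}. If
$\gamma\notin V$, then by~\ref{notat} (a) the root $\gamma$ is odd and is not
proportional to an even root. So on the hyperplane
$P:=\{(z,s)\mid(\gamma,z)=\pi i\}$ the function $\Theta_1$ vanishes, while
$\Theta_0$ does not vanish identically. Near a generic point of $P$ the function
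$F$ is thus holomorphic and $\hat D$ has a pole of some order $k\geq1$, so that
$$\frac{\nabla\hat D}{\hat D}=\frac{-k\gamma}{(\gamma,z)-\pi i}
+\text{a holomorphic function}.$$
Taking the residue in~(\ref{heatF}) gives $(\nabla F,\gamma)=0$ on $P$. Now
$(\nabla F,\gamma)$ is invariant under translations by $V$, and the translates
of $P$ by $V$ fill $X$. The claim follows.

Let $\fm$ be the sum of the root spaces $\fg_\gamma$ with $(\gamma,V)\neq0$. It
is normalized by $\fh$ and by the other root spaces, so the subalgebra it
generates is a non-zero ideal, that is $\fg$. By the claim, each value of
$\nabla F$ is an element of $\fh$ commuting with $\fm$. It is therefore central,
so $\nabla F=0$. Since $\hv\neq0$, the equation~(\ref{heatF}) now gives
$\partial_sF=0$.
\end{proof}

\subsection{The value of the constant}\label{limit}
Fix $z$ with $(\alpha,z)=1$ for all $\alpha\in\Pi$, so that $D(z)$ is finite and
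non-zero, and let $s\geq1$ be real. The inequalities
$2|\sinh x|\leq e^{|x|}\leq2\cosh x$ for $x\in\RR$ give
$$|(t_\mu D)(z,s)|\leq Ce^{\hv(\mu,z)-s\,d(\mu)},$$
where $C$ does not depend on $\mu$ and $s$, and
\begin{equation}\label{d}
2d(\mu):=\hv(\mu,\mu)-\sum_{\alpha\in\Delta_{+,0}}|(\alpha,\mu)|
+\sum_{\beta\in\Delta_{+,1}}|(\beta,\mu)|.
\end{equation}
The function $d$ grows quadratically on $L$, and $d(\mu)>0$ for $\mu\neq0$ by
Lemma~\ref{positive} below. By dominated convergence, $Y(z,s)\to D(z)$ as
$s\to+\infty$. Since also $\hat D(z,s)\to D(z)$, we conclude that $F=1$, that is
$\hat D=Y$.

\subsection{Formal series}
The functions $e^{-\rho}\hat D=\hat R$ and
$e^{-\rho}\,t_\mu D=\hat R\cdot G(z-s\mu,s)$ on $\Omega$ are holomorphic
functions of the variables $e^{-\alpha}$, $\alpha\in\hat\Pi$, which range over a
product of punctured discs. Their Laurent series are the formal expansions of
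$\hat R$ and $e^{-\hrho}\,t_\mu(Re^{\hrho})$. The sum $\hat D=\sum_\mu t_\mu D$
converges locally uniformly on $\Omega$, so it holds for each Laurent
coefficient. These coefficients are integers, hence only finitely many $\mu$
contribute to each of them. This proves the theorem.\qed

\subsection{The Kac--Wakimoto form}\label{orig}
Suppose that $\Pi$ contains a basis $S$ of a maximal isotropic subspace of
$\RR\Delta$. The denominator identity for $\fg$ (\cite{KW},\cite{G1}) states that
$$Re^{\rho}=\sum_{w\in W^{\#}}\sgn(w)\,
w\Bigl(\frac{e^{\rho}}{\prod_{\beta\in S}(1+e^{-\beta})}\Bigr).$$
It was not used above, and serves only to rewrite~(\ref{denom}), as
in~\cite{G2}. Since $W^{\#}$ fixes $\Lambda_0$ and $\sgn$ is trivial on $T$,
substitution gives
$$\hat Re^{\hrho}=\sum_{w\in\hat W^{\#}}\sgn(w)\,
w\Bigl(\frac{e^{\hrho}}{\prod_{\beta\in S}(1+e^{-\beta})}\Bigr).$$
The sum is well defined, because for $y\in W^{\#}$ the term with $w=t_\mu y$ has
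order at least $\hv(\mu,\mu)/2+(y\rho,\mu)$ in $q$.

\section{Appendix}\label{app}
Here we prove the inequality $d(\mu)>0$ needed in~\ref{limit}.

\subsection{}
Let $\rho^{\#}$ be the half-sum of
$\Delta^{\#}_+:=\Delta^{\#}\cap\Delta_{+,0}$, let $\theta^{\#}$ be its highest
root, and put
$$h^{\#}:=(\rho^{\#},\theta^{\#})+(\theta^{\#},\theta^{\#})/2>0.$$
The Casimir operator of the simple Lie algebra with root system $\Delta^{\#}$
acts on its adjoint module by $2h^{\#}$. So its Killing form is $2h^{\#}(-,-)$.
Together with~(\ref{killing}) this gives, for $x,y\in V$,
\begin{equation}\label{traces}
\sum_{\alpha\in\Delta^{\#}_+}(\alpha,x)(\alpha,y)=h^{\#}(x,y),\qquad
\sum_{\beta\in\Delta_{+,1}}(\beta,x)(\beta,y)=(h^{\#}-\hv)(x,y).
\end{equation}

\subsubsection{}\label{small}
\begin{lem}
For each odd root $\beta$ one has $|(2\rho^{\#},\beta)|\leq h^{\#}$.
\end{lem}
\begin{proof}
Otherwise there is an odd root $\beta$ with $(2\rho^{\#},\beta)>h^{\#}$. Put
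$\gamma:=-w_0\beta$, where $w_0$ is the longest element of $W^{\#}$. Then
$(\rho^{\#},\gamma)=(\rho^{\#},\beta)>0$, so $(\gamma,\alpha)>0$ for some simple
root $\alpha$ of $\Delta^{\#}_+$, and $\gamma':=\gamma-\alpha$ is an odd root.

One has $(\rho^{\#},\alpha)=(\alpha,\alpha)/2\leq(\theta^{\#},\theta^{\#})/2$.
Hence each of the vectors $2\beta$, $\beta+\gamma$, $\beta+\gamma'$ has a larger
product with $\rho^{\#}$ than $\theta^{\#}$ has, and so is neither zero nor an
even root. By~\ref{notat} (b), $\beta$ is isotropic. Therefore
$(\gamma,\gamma)=0$ and
$(\gamma',\gamma')=(\alpha,\alpha)-2(\gamma,\alpha)\leq0$.

Let $\eta$ be $\gamma$ or $\gamma'$. Then $\beta+\eta$ is a non-zero vector in
$\RR\Delta^{\#}$, so $0<(\beta+\eta,\beta+\eta)\leq2(\beta,\eta)$. Thus
$[\fg_\beta,\fg_{-\beta}]=\CC\beta$ acts non-trivially on $\fg_\eta$. Since
$[\fg_\beta,\fg_\eta]=0$, we get $[\fg_{-\beta},\fg_\eta]\neq0$. So
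$\eta-\beta$ is a weight of $\fg_0$. Its square is negative, hence it is
orthogonal to $V$ by~\ref{notat} (a). But then
$\alpha=(\gamma-\beta)-(\gamma'-\beta)$ is orthogonal to $V$, which is absurd.
\end{proof}

\subsubsection{}\label{positive}
\begin{lem}
One has $d(\mu)>0$ for every non-zero $\mu\in L$.
\end{lem}
\begin{proof}
Since $d$ is $W^{\#}$-invariant, we may assume that $(\alpha,\mu)\geq0$ for
$\alpha\in\Delta^{\#}_+$. The first sum in~(\ref{d}) is then $(2\rho^{\#},\mu)$.
For the second sum, Lemma~\ref{small} and~(\ref{traces}) give
$$h^{\#}\sum_{\beta\in\Delta_{+,1}}|(\beta,\mu)|\geq
\sum_{\beta\in\Delta_{+,1}}(\beta,2\rho^{\#})(\beta,\mu)
=(h^{\#}-\hv)(2\rho^{\#},\mu).$$
Consequently
$$2h^{\#}d(\mu)\geq\hv\bigl(h^{\#}(\mu,\mu)-(2\rho^{\#},\mu)\bigr)
=\hv\sum_{\alpha\in\Delta^{\#}_+}(\alpha,\mu)\bigl((\alpha,\mu)-1\bigr).$$
All terms on the right are non-negative, and it remains to find a root with
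$(\alpha,\mu)\geq2$. Write $\mu$ as a sum of as few coroots as possible. No two
summands form an obtuse angle, since their sum would be a coroot or zero. So any
summand $\alpha^{\vee}$ satisfies $(\alpha,\mu)\geq(\alpha,\alpha^{\vee})=2$.
\end{proof}

\end{document}
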